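# Quantitative Full Abstraction for Higher-order Probabilistic Programs: The Kantorovich Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the model of metric spaces, non-expansive maps and the Kantorovich probability monad is fully abstract for a terminating probabilistic version of Fuzz. At every type, the denotational distance, Gavazzo's applicative distance and the contextual distance coincide, and the definable elements are dense in the model. The language is sequential. Its type system has finite metric spaces as base types and recognises the exact sensitivity of finite tables and finite sampling schemes, which is a decidable condition. For finite types we deduce a converse to metric preservation and the computability of the contextual distance. Full abstraction extends to natural numbers, iteration and infinite sensitivities, in a continuous version of the model, and its denotational part extends to contractive recursive types. Termination is essential: when programs may diverge, no sensitivity analysis makes the applicative bisimilarity distance fully abstract.

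## 1 Introduction

A semantics is *fully abstract* when it separates exactly those programs that some context separates [20, 23]. For probabilistic programs one usually wants to know how far apart two programs are, and full abstraction becomes a question about numbers. The semantic distance between two programs should be the largest difference that a context can observe, relative to the sensitivity of that context.

Languages in the style of Fuzz [24] record sensitivities in their types, and they support three distances. The *denotational* distance interprets types as metric spaces and programs as non-expansive maps [3], with the Wasserstein–Kantorovich metric on distributions [4]. The *applicative* distance of Gavazzo [14] runs two programs, couples their results, and compares functions on common arguments. The *contextual* distance quantifies over all contexts. The first two are the ones used in proofs, and they bound the third from above.

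Are these bounds exact? Gavazzo proposed a contextual distance normalised by sensitivity, asked whether a least discriminating compatible and adequate distance exists, and left contextual and denotational distances for further research. The available evidence is not encouraging. The applicative distance is not fully abstract for the affine probabilistic λ-calculus [8]. Even for a pure linear calculus, Dal Lago, Hoshino and Pistone [11] leave the existence of a fully abstract semantics open.

We give a positive answer for terminating probabilistic programs, in a calculus that we call S-Fuzz.

> **Main Theorem.** At every type of S-Fuzz, each point of the Kantorovich model is a limit of denotations of closed values, and the contextual, applicative and denotational distances coincide.

The model contains *all* non-expansive functionals. Among them are exact expectations, continuous distributions, and the maximum of two unknown probabilities. The theorem says that each of these can be imitated, to any precision and with no loss of sensitivity, by a sequential program that tosses finitely many coins. The proof has three ingredients.

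1. *Exact typing at low order.* A program that samples a function between finite spaces, and then consults a table, receives its true sensitivity. This changes which types a program has, but adds no new programs.
2. *Random rounding.* An unknown Markov kernel between finite spaces can be estimated from samples, with values in a fixed finite set, by a procedure that is non-expansive in the kernel.
3. *Quantisers.* Random rounding propagates through all type constructors. The identity of every type is therefore uniformly close to a program of sensitivity 1 that factors through a finite space.

**Counting calls, and the role of termination.** Compare the constantly false function on $\{1,\dots,k\}$ with a function that is true at a single point, chosen at random. Their applicative distance is 1, but a context needs about $k$ calls to see the difference. If functions may diverge, each call risks divergence, and such a context really has sensitivity about $k$. Full abstraction then fails, whatever the type system (Theorem 3). If functions terminate, a context can make many calls and still have sensitivity 1. The Main Theorem shows that this accounts for the whole gap, at all orders. Accordingly, our positive results concern a terminating language with a sharper type system than that of [14]. For the language of [14] itself, the answer is negative.

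**Structure of the work.** Sections 2–4 introduce the model, the language and the three distances. Section 5 constructs quantisers, and Section 6 proves the Main Theorem and its consequences. Section 7 treats divergence. Section 8 adds natural numbers, infinite sensitivities and recursive types. The longer proofs are in the appendix.

## 2 Preliminaries

Metric spaces are non-empty and their distances are at most 1. Thus we work over the unit interval quantale of [14], but we write inequalities in the usual order of the reals. We use McShane's theorem that a non-expansive map from a subspace to $[0,1]$ extends to the whole space.

We write $\mathcal DX$ for the finitely supported probability distributions on $X$, $\delta_x$ for a Dirac distribution, and $\langle\varphi,\mu\rangle$ for $\int\varphi\,d\mu$. For complete $X$, let $\mathcal PX$ be the set of Radon probability measures. The Wasserstein–Kantorovich distance is the least expected distance under a coupling. By duality,

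$$W(\mu,\nu)=\sup\{\langle\varphi,\mu\rangle-\langle\varphi,\nu\rangle \mid \varphi:X\to[0,1]\text{ non-expansive}\}.\tag{1}$$

Formula (1) also holds for finitely supported distributions on a pseudometric space. The distance $W$ is jointly convex, and $W(\mu,\delta_x)=\int d(y,x)\,d\mu(y)$.

The space $\mathcal PX$ is complete, and $\mathcal P$ is a monad on complete metric spaces with unit $\eta(x)=\delta_x$ [4, 13]. A Lipschitz map $k:X\to\mathcal PY$ has an extension $k^*:\mathcal PX\to\mathcal PY$ given by $\langle\varphi,k^*\mu\rangle=\int\langle\varphi,k(x)\rangle\,d\mu(x)$.

**Lemma 1.** If $k$ is $s$-Lipschitz and $l$ is Lipschitz, then
$$W(k^*\mu,l^*\nu)\le s\,W(\mu,\nu)+\sup_xW(k(x),l(x)).$$

*Proof.* Take $\varphi$ as in (1). The map $x\mapsto\langle\varphi,k(x)\rangle$ is $s$-Lipschitz. Up to an additive constant it is therefore $s$ times a non-expansive map into $[0,1]$, which gives $W(k^*\mu,k^*\nu)\le sW(\mu,\nu)$. Integrating $\langle\varphi,k(x)\rangle-\langle\varphi,l(x)\rangle$ against $\nu$ bounds $W(k^*\nu,l^*\nu)$ by the second summand. ∎

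Let $[X,Y]$ be the complete space of non-expansive maps $X\to\mathcal PY$ with the supremum metric. We call its points *kernels*. By Lemma 1, Kleisli composition $g\odot f=g^*\circ f$ satisfies

$$d(g\odot f,\;g'\odot f')\le d(f,f')+d(g,g').\tag{2}$$

## 3 The S-Fuzz Language

S-Fuzz is a fine-grained call-by-value calculus based on the language P-Fuzz of [14].

**Types.** Types are given by
$$\sigma::=X\;\mid\;\textstyle\sum_{i\in I}\sigma_i\;\mid\;\sigma\multimap\sigma\;\mid\;!_s\sigma .$$
Here $X$ is a finite metric space with rational distances, $I$ is finite and non-empty, and $s$ is a positive rational. We write $\mathbf 1$ for the space $\{*\}$ and $\mathbf k$ for the sum of $k$ copies of $\mathbf 1$. The type $\mathsf{bool}$ is $\mathbf 2$, with values $\mathsf{tt}$ and $\mathsf{ff}$.

The *Kantorovich model* assigns a complete metric space to each type:

- $[\![X]\!]=X$.
- $[\![\sum_i\sigma_i]\!]$ is the disjoint union of the $[\![\sigma_i]\!]$, with distinct summands at distance 1.
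- $[\![!_s\sigma]\!]$ is $[\![\sigma]\!]$ with the metric $\min(1,s\cdot d)$.
- $[\![\sigma\multimap\tau]\!]=\big[\,[\![\sigma]\!],[\![\tau]\!]\,\big]$.

Types without $\multimap$ are called *ground*, and $A,B,C$ range over them. We identify a ground type with the finite space it denotes, and its closed values with the points of that space.

**Definition 1.** A *table* from $A,B$ to $C$ is a map $\kappa:A\times B\to\mathcal DC$ with rational probabilities such that
$$W(\kappa(a,b),\kappa(a',b'))\le d(a,a')+d(b,b').$$
A *sampler* from $A\multimap B$ to $C$ consists of a number $N\ge1$ and a map $\kappa:B^{A\times\{1,\dots,N\}}\to\mathcal DC$ with rational probabilities, such that
$$\hat\kappa(f)=\sum_{y}\Big(\prod_{a,j}f(a)(y_{a,j})\Big)\,\kappa(y)$$
is non-expansive as a function of $f\in[A,B]$.

A sampler calls $f$ exactly $N$ times on each argument and then looks up the outcomes in $\kappa$. For given finite data, both conditions are first-order sentences about the ordered field of reals. They are decidable by Tarski's theorem.

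**Example 1.** Let $f:\mathbf 2\multimap\mathsf{bool}$ return $\mathsf{tt}$ with probabilities $p$ and $q$ on its two arguments. Draw bits $a,a'$ from the first argument and $b,b'$ from the second. Answer $\mathsf{tt}$ with probability
$$\tfrac14\big(a+a'+b+b'+(a-b)(a'-b')\big).$$
The overall probability of $\mathsf{tt}$ is $\frac{p+q}2+\frac{(p-q)^2}4$. Its partial derivatives are non-negative and sum to 1, so this is a sampler. It makes four calls and has sensitivity 1.

**Syntax.** Values and terms are
$$
\begin{aligned}
v&::=x\mid a\mid\lambda x.e\mid\langle i,v\rangle\mid\,!v\\
e&::=\mathbf{val}\,v\mid v\,v\mid\mathbf{case}\ v\ \mathbf{of}\ \{\langle i,x\rangle\to e_i\}\mid\mathbf{case}\ v\ \mathbf{of}\ \{!x\to e\}\\
&\quad\mid\ \mathbf{let}\ x=e\ \mathbf{in}\ e\mid e\oplus_pe\mid\kappa(v,v)\mid\mathbf{sample}_\kappa\,v,
\end{aligned}
$$
where $a$ is a point of a base type and $p\in(0,1)$ is rational. Terms carry type annotations, which we omit. An environment $\Gamma$ consists of declarations $x:_s\sigma$ with rational $s\ge0$. Environments are added, scaled and ordered pointwise. The typing rules are as follows.

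$$
\frac{}{\Gamma,x:_1\sigma\vdash x:\sigma}\qquad
\frac{a\in X}{\Gamma\vdash a:X}\qquad
\frac{\Gamma\vdash t:\sigma\quad\Gamma\le\Delta}{\Delta\vdash t:\sigma}\qquad
\frac{\Gamma\vdash v:\sigma}{\Gamma\vdash\mathbf{val}\,v:\sigma}
$$
$$
\frac{\Gamma,x:_1\sigma\vdash e:\tau}{\Gamma\vdash\lambda x.e:\sigma\multimap\tau}\qquad
\frac{\Gamma\vdash v:\sigma\multimap\tau\quad\Delta\vdash w:\sigma}{\Gamma+\Delta\vdash v\,w:\tau}
$$
$$
\frac{\Gamma\vdash v:\sigma_j}{\Gamma\vdash\langle j,v\rangle:\sum_i\sigma_i}\qquad
\frac{\Gamma\vdash v:\sum_i\sigma_i\quad\Delta,x:_s\sigma_i\vdash e_i:\tau\ \ (\forall i)\quad s\ge1}{s\Gamma+\Delta\vdash\mathbf{case}\ v\ \mathbf{of}\ \{\langle i,x\rangle\to e_i\}:\tau}
$$
$$
\frac{\Gamma\vdash v:\sigma}{s\Gamma\vdash\,!v:\,!_s\sigma}\qquad
\frac{\Gamma\vdash v:\,!_r\sigma\quad\Delta,x:_{sr}\sigma\vdash e:\tau\quad s\ge1}{s\Gamma+\Delta\vdash\mathbf{case}\ v\ \mathbf{of}\ \{!x\to e\}:\tau}
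$$
$$
\frac{\Gamma\vdash e:\sigma\quad\Delta,x:_s\sigma\vdash e':\tau}{s\Gamma+\Delta\vdash\mathbf{let}\ x=e\ \mathbf{in}\ e':\tau}\qquad
\frac{\Gamma\vdash e:\sigma\quad\Delta\vdash e':\sigma}{p\Gamma+(1-p)\Delta\vdash e\oplus_pe':\sigma}
$$
$$
\frac{\Gamma\vdash v:A\quad\Delta\vdash w:B\quad\kappa\text{ a table}}{\Gamma+\Delta\vdash\kappa(v,w):C}\qquad
\frac{\Gamma\vdash v:A\multimap B\quad\kappa\text{ a sampler}}{\Gamma\vdash\mathbf{sample}_\kappa\,v:C}
$$

In the third rule, $t$ is a value or a term. The rules inherited from [14] are changed in two places. Case analysis requires $s\ge1$, as in [4], since otherwise branching on a boolean could receive sensitivity 0. Sequencing scales by $s$ rather than $\max(s,1)$, again as in [4], since the larger factor is needed only for divergence.

**Operational semantics.** A closed term $e$ evaluates to a distribution $|e|$ on closed values. We put $|\mathbf{val}\,v|=\delta_v$, and an application or case analysis evaluates as its reduct. The other clauses are
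$$|\mathbf{let}\ x=e\ \mathbf{in}\ e'|=\sum_v|e|(v)\cdot|e'[v/x]|,\qquad |e\oplus_pe'|=p|e|+(1-p)|e'|,$$
$$|\kappa(a,b)|=\kappa(a,b),\qquad|\mathbf{sample}_\kappa\,v|=\hat\kappa(a\mapsto|v\,a|).$$

Erase the sensitivities and read base types as enumerations. Tables and samplers then become abbreviations for finitely many calls, case analyses and coin tosses, and what remains is the simply typed λ-calculus with probabilistic choice. In particular evaluation is finite, and $|e|$ is a finitely supported probability distribution with rational weights.

**Denotational semantics.** Let $\rho$ assign a point of the appropriate space to each variable. A value of type $\sigma$ denotes a point $[\![v]\!]\rho$ of $[\![\sigma]\!]$, and a term denotes a point $[\![e]\!]\rho$ of $\mathcal P[\![\sigma]\!]$. We interpret $\mathbf{val}$ by $\eta$, $\mathbf{let}$ by $(-)^*$, $\oplus_p$ by convex combination, a table by itself, and a sampler by $\hat\kappa$. The constructor $!$ is the identity on points. The remaining constructs have their set-theoretic meaning.

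For $\Gamma=(x_i:_{s_i}\sigma_i)_i$, put $d_\Gamma(\rho,\rho')=\sum_is_i\,d(\rho x_i,\rho'x_i)$.

**Proposition 1.** The interpretation is well defined, and:

1. If $\Gamma\vdash t:\sigma$, then the distance between $[\![t]\!]\rho$ and $[\![t]\!]\rho'$ is at most $d_\Gamma(\rho,\rho')$.
2. If $e$ is closed, then $[\![e]\!]=\sum_v|e|(v)\,\delta_{[\![v]\!]}$.

*Proof.* See Appendix A.1. ∎

## 4 Behavioural Distances

As suggested in [14], we represent the hole of a context by a thunk. A *context of sensitivity* $s>0$ for $\sigma$ is a term
$$z:_s\mathbf 1\multimap\sigma\;\vdash\;\mathcal C:\mathsf{bool},$$
and $\mathcal C[e]$ is $\mathcal C[\lambda\_.e/z]$. For closed $e:\mathsf{bool}$ we observe $\Pr(e)=|e|(\mathsf{tt})$.

**Definition 2.** Let $e,e'$ be closed terms of the same type. Their *denotational* and *contextual* distances are
$$d^{\rm den}(e,e')=W([\![e]\!],[\![e']\!]),\qquad
d^{\rm ctx}(e,e')=\sup_{\mathcal C,s}\frac{|\Pr(\mathcal C[e])-\Pr(\mathcal C[e'])|}{s},$$
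where $\mathcal C$ has sensitivity $s$.

The *applicative* distance $d^{\rm app}(e,e')$ is the Wasserstein distance between $|e|$ and $|e'|$ with respect to the following distance on closed values. At a base type it is the given metric, and injections into distinct summands are at distance 1. The other clauses are
$$d^{\rm app}(\langle i,v\rangle,\langle i,w\rangle)=d^{\rm app}(v,w),\qquad d^{\rm app}_{!_s\sigma}(!v,!w)=\min(1,s\cdot d^{\rm app}(v,w)),$$
$$d^{\rm app}_{\sigma\multimap\tau}(v,w)=\sup\{d^{\rm app}(v\,u,w\,u)\mid u\text{ a closed value of type }\sigma\}.$$

These are the equations of [14] for the Wasserstein lifting. Here they have a unique solution, by induction on types. Since no term diverges, this solution is both the similarity distance and the bisimilarity distance of [14].

The applicative distance tests functions on definable arguments only, whereas the denotational distance tests them on all arguments. To compare the two we need a definability theorem.

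## 5 Random Rounding and Quantisers

Definability in domain models is usually proved with finite projections [20]. Deterministic projections are unavailable here. The space $[\![\mathbf 1\multimap\mathsf{bool}]\!]$ is the interval $[0,1]$, and every non-expansive map from it to a finite space is constant. We use random projections instead, and obtain them by sampling.

The distance between two kernels in $[A,B]$ with rational probabilities is rational, being a maximum of values of rational linear programs. Hence any finite non-empty set of such kernels is a base type.

**Lemma 2 (Key Lemma).** Let $A,B$ be ground types and $\varepsilon>0$. There are a finite set $H\subseteq[A,B]$ of rational kernels and a sampler $\kappa$ from $A\multimap B$ to $H$ such that
$$\sum_{h\in H}\hat\kappa(f)(h)\cdot d(h,f)\le\varepsilon\qquad\text{for all }f\in[A,B].$$

*Proof sketch.* The space $[A,B]$ is a convex body in a finite-dimensional normed space. Contract it slightly towards an interior point, add smooth noise, and round to a net much finer than the noise. The resulting map is smooth and has Lipschitz constant strictly below 1. Now feed this map the empirical frequencies of $N$ samples in place of $f$. As $N$ grows, both its values and its derivatives converge, so it is eventually non-expansive. The full proof is in Appendix A.2. ∎

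**Definition 3.** A *quantiser* for $\sigma$ consists of a ground type $A$ and closed values $\mathsf{enc}:\sigma\multimap A$ and $\mathsf{dec}:A\multimap\sigma$. Its *round trip* is $p=[\![\mathsf{dec}]\!]\odot[\![\mathsf{enc}]\!]$, and its *error* is $d(p,\eta)$. Let $q(\sigma)$ be the infimum of the errors of all quantisers for $\sigma$.

The error is the supremum, over all points $x$ of the model, of the expected distance between $x$ and its reconstruction.

**Lemma 3.** We have $q(X)=0$ and
$$q\big(\textstyle\sum_i\sigma_i\big)\le\max_iq(\sigma_i),\qquad q(!_s\sigma)\le s\cdot q(\sigma),\qquad q(\sigma\multimap\tau)\le q(\sigma)+q(\tau).$$
Consequently $q(\sigma)=0$ for every type $\sigma$.

*Proof.* For a base type, take identities.

*Sums.* Given quantisers through $A_i$, use $\sum_iA_i$ with
$$\mathsf{enc}=\lambda x.\,\mathbf{case}\ x\ \mathbf{of}\ \{\langle i,y\rangle\to\mathbf{let}\ a=\mathsf{enc}_i\,y\ \mathbf{in}\ \mathbf{val}\,\langle i,a\rangle\},$$
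and define $\mathsf{dec}$ from the $\mathsf{dec}_i$ in the same way. The round trip preserves summands, so its error is the largest of the given errors.

*Bang types.* Given a quantiser through $A$, use $!_sA$ with
$$\mathsf{enc}'=\lambda x.\,\mathbf{case}\ x\ \mathbf{of}\ \{!y\to\mathbf{let}\ a=\mathsf{enc}\,y\ \mathbf{in}\ \mathbf{val}\,!a\},$$
and likewise for $\mathsf{dec}'$. The variables $a$ and $y$ have sensitivity $s$, so $x$ has sensitivity 1. The round trip is unchanged as a map, and distances are multiplied by at most $s$.

*Function types.* Take quantisers for $\sigma$ and $\tau$, through $A$ and $B$, with round trips $p_\sigma,p_\tau$ and errors $\varepsilon_\sigma,\varepsilon_\tau$. For $f\in[\![\sigma\multimap\tau]\!]$ and $g\in[A,B]$, put
$$f^\flat=[\![\mathsf{enc}_\tau]\!]\odot f\odot[\![\mathsf{dec}_\sigma]\!]\in[A,B],\qquad
g^\sharp=[\![\mathsf{dec}_\tau]\!]\odot g\odot[\![\mathsf{enc}_\sigma]\!]\in[\![\sigma\multimap\tau]\!].$$
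Then $f^{\flat\sharp}=p_\tau\odot f\odot p_\sigma$. By (2) and the triangle inequality,
$$d(g^\sharp,f)\le d(g,f^\flat)+\varepsilon_\sigma+\varepsilon_\tau.\tag{3}$$

Choose $H$ and $\kappa$ by the Key Lemma. The map $\mathsf{ev}(h,a)=h(a)$ is a table from $H,A$ to $B$, because $W(h(a),h'(a'))\le d(h,h')+d(a,a')$. Define
$$
\begin{aligned}
\mathsf{enc}&=\lambda f.\,\mathbf{sample}_\kappa\big(\lambda a.\,\mathbf{let}\ x=\mathsf{dec}_\sigma\,a\ \mathbf{in}\ \mathbf{let}\ y=f\,x\ \mathbf{in}\ \mathsf{enc}_\tau\,y\big),\\
v_h&=\lambda x.\,\mathbf{let}\ a=\mathsf{enc}_\sigma\,x\ \mathbf{in}\ \mathbf{let}\ b=\mathsf{ev}(h,a)\ \mathbf{in}\ \mathsf{dec}_\tau\,b,\\
\mathsf{dec}&=\lambda h.\,\mathbf{val}\,v_h .
\end{aligned}
$$
Every variable here has sensitivity 1, so these values form a quantiser through $H$. We have $[\![\mathsf{enc}]\!](f)=\hat\kappa(f^\flat)$, and $[\![v_h]\!]=h^\sharp$ for $h\in H$. Averaging (3) gives
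$$\sum_h\hat\kappa(f^\flat)(h)\cdot d([\![v_h]\!],f)\le\varepsilon+\varepsilon_\sigma+\varepsilon_\tau.\tag{4}$$
This bounds the error, and $\varepsilon$ is arbitrary. ∎

**Digression 1.** Compactness alone would not give Lemma 3. Suppose that the unit of a compact space is a uniform limit of composites of kernels through finite spaces. Their linear extensions are finite-rank operators of norm at most 1 on its Lipschitz-free Banach space, and they converge pointwise to the identity. Godefroy and Ozawa [16] construct a compact metric space for which no such operators exist.

## 6 Full Abstraction

**Theorem 1 (Density).** For every type $\sigma$, the denotations of closed values are dense in $[\![\sigma]\!]$.

*Proof.* Consider first a function type. By Lemma 3, the right-hand side of (4) can be made arbitrarily small. At least one closed value $v_h$ is no further from $f$ than the average in (4). At a base type every point is definable, and density passes to sums and bang types. ∎

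**Theorem 2 (Full Abstraction).** For all closed terms $e,e'$ of the same type,
$$d^{\rm ctx}(e,e')=d^{\rm app}(e,e')=d^{\rm den}(e,e').$$
The supremum defining $d^{\rm ctx}$ may be restricted to contexts of sensitivity 1.

*Proof.* We first show that $d^{\rm app}=d^{\rm den}$. By induction on types, we prove this together with the equation $d^{\rm app}(v,w)=d([\![v]\!],[\![w]\!])$ for closed values.

At any type, the statement for values implies the statement for terms. Indeed, $[\![-]\!]$ then preserves distances. The non-expansive maps from closed values to $[0,1]$ are therefore exactly the composites of $[\![-]\!]$ with non-expansive maps $[\![\sigma]\!]\to[0,1]$. Now apply (1) and Proposition 1(2).

For values, only function types need an argument. The induction hypothesis gives
$$d^{\rm app}(v,w)=\sup_uW\big([\![v]\!]([\![u]\!]),[\![w]\!]([\![u]\!])\big).$$
The map $x\mapsto W([\![v]\!](x),[\![w]\!](x))$ is continuous, and the points $[\![u]\!]$ are dense by Theorem 1. So the supremum equals $d([\![v]\!],[\![w]\!])$.

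Next, identify $\mathcal P[\![\mathsf{bool}]\!]$ isometrically with $[0,1]$. The thunks $\lambda\_.e$ and $\lambda\_.e'$ denote points at distance $d^{\rm den}(e,e')$. Proposition 1 then gives $d^{\rm ctx}\le d^{\rm den}$.

For the converse, let $\varphi:[\![\sigma]\!]\to[0,1]$ be non-expansive. It is a point of $[\![\sigma\multimap\mathsf{bool}]\!]$, so by Theorem 1 some closed value $v$ denotes a point within $\varepsilon$ of it. The context $\mathcal C=(\mathbf{let}\ x=z\,{*}\ \mathbf{in}\ v\,x)$ has sensitivity 1, and
$$\Pr(\mathcal C[e])-\Pr(\mathcal C[e'])\ge\langle\varphi,[\![e]\!]\rangle-\langle\varphi,[\![e']\!]\rangle-2\varepsilon .$$
By (1), $d^{\rm ctx}\ge d^{\rm den}$. ∎

Thus $[\![\sigma]\!]$ is the Cauchy completion of the closed values of type $\sigma$ under the applicative distance. It also follows that adding constants for arbitrary points of the model does not change the contextual distance between existing programs.

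**Example 2.** At type $\mathbf k\multimap\mathsf{bool}$, let $e$ return the constantly false function. Let $e'$ choose $i$ uniformly and return the function that is true exactly at $i$. The map $\varphi(f)=\max_if(i)(\mathsf{tt})$ is non-expansive, with expectation 0 under $e$ and 1 under $e'$. So contexts of sensitivity 1 distinguish $e$ from $e'$ almost perfectly, however large $k$ is.

The first consequence answers the existence question of [14] for S-Fuzz, with compatibility expressed through contexts. Call a family $d$ of distances on closed terms *compositional* if $d(\mathcal C[e],\mathcal C[e'])\le s\cdot d(e,e')$ for all contexts of sensitivity $s$. Call it *adequate* if $|\Pr(e)-\Pr(e')|\le d(e,e')$ at $\mathsf{bool}$.

**Corollary 1.** The applicative distance is the least compositional and adequate distance.

*Proof.* Every such distance is at least $d^{\rm ctx}$. By Proposition 1, $d^{\rm den}$ is compositional and adequate. Apply Theorem 2. ∎

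The second consequence is that exact typing at low order makes the type system complete, up to approximation, at every order.

**Corollary 2 (Converse of Metric Preservation).** Let $F:[\![\sigma]\!]\to\mathcal P[\![\tau]\!]$ be $s$-Lipschitz, with $s>0$ rational. For every $\varepsilon>0$ there is a term $x:_s\sigma\vdash e:\tau$ whose denotation is uniformly within $\varepsilon$ of $F$.

*Proof.* Since $W\le1$, the map $F$ is a point of $[\![!_s\sigma\multimap\tau]\!]$. Approximate it by a closed value $v$, and take $e=v\,(!x)$. ∎

The third consequence contrasts with the undecidability of contextual equivalence in finitary PCF [18].

**Corollary 3.** The contextual distance between closed terms of any type can be computed to any given precision.

*Proof.* For given $H,N,\kappa$ and rational $\varepsilon$, the conclusion of the Key Lemma is a first-order sentence about the reals. Suitable data can therefore be found by enumeration, and the proof of Lemma 3 computes a quantiser of error at most $\varepsilon$.

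Let $m$ be the Wasserstein distance between $|\mathbf{let}\ x=e\ \mathbf{in}\ \mathsf{enc}\,x|$ and $|\mathbf{let}\ x=e'\ \mathbf{in}\ \mathsf{enc}\,x|$. It is computed by evaluation and linear programming. Lemma 1 applied to $\mathsf{enc}$ gives $m\le d^{\rm den}(e,e')$. Applied to $\mathsf{dec}$ and to the round trip, it gives $d^{\rm den}(e,e')\le m+2\varepsilon$. ∎

## 7 Divergence

We now turn to P-Fuzz itself [14]. It has fair choice $\oplus$ and a divergent term $\Omega$, and one observes the probability ${\downarrow}e$ of convergence. Let $\gamma$ be its applicative bisimilarity distance, in which convergence and divergence are at distance 1.

To avoid depending on a type system, call a term with holes $\mathcal C$ *$s$-sensitive* if
$$|{\downarrow}\mathcal C[a]-{\downarrow}\mathcal C[b]|\le s\cdot\gamma(a,b)$$
for all closed $a,b$ of the type of the hole. If some assignment of sensitivities to contexts made $\gamma$ fully abstract, then every context of sensitivity $s$ would be $s$-sensitive.

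**Theorem 3.**

1. For every $k=2^m$ there are closed terms $e,e_k:\mathbf k\multimap\mathbf 1$ with $\gamma(e,e_k)=1$, such that $|{\downarrow}\mathcal C[e]-{\downarrow}\mathcal C[e_k]|\le s/k$ for every $s$-sensitive $\mathcal C$.
2. There are closed terms $e,e':\mathbf 1\multimap\mathbf 1$ with $\gamma(e,e')=\frac12$ and the following property. If a real-valued function $\Phi$ on closed terms is monotone for applicative similarity and $s$-Lipschitz for $\gamma$, then $|\Phi(e)-\Phi(e')|\le s/4$.

*Proof.* (1) Let $u=\lambda x.\mathbf{val}\,*$. Let $u_i$ diverge on the argument $i$ and return $*$ on all others. Put $e=\mathbf{val}\,u$, and let $e_k$ return $u_i$ for a uniformly chosen $i$. Since $\gamma(u,u_i)=1$ for every $i$, we have $\gamma(e,e_k)=1$.

In a run of $\mathcal C[e]$, mark the values returned by the hole. Let $M$ be the number of applications of marked values, and let $\chi$ be the indicator of convergence. For dyadic $\varepsilon$, let $u^\varepsilon$ diverge with probability $\varepsilon$ at each call and otherwise return $*$. Then $\gamma(e,\mathbf{val}\,u^\varepsilon)=\varepsilon$, so
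$$\mathbb E\big[\chi\cdot(1-(1-\varepsilon)^M)\big]={\downarrow}\mathcal C[e]-{\downarrow}\mathcal C[\mathbf{val}\,u^\varepsilon]\le s\varepsilon .$$
Divide by $\varepsilon$ and let $\varepsilon\to0$. Fatou's lemma gives $\mathbb E[\chi M]\le s$.

Now fix the coin tosses of the context. The run of $\mathcal C[e_k]$ follows that of $\mathcal C[e]$ until some $u_i$ is applied to its own index $i$, and then it diverges. The indices are independent of the fixed tosses, so each of the $M$ calls hits its index with probability $1/k$. By the union bound,
$$0\le{\downarrow}\mathcal C[e]-{\downarrow}\mathcal C[e_k]\le\mathbb E[\chi M]/k\le s/k.$$

(2) Let $t_p$ be a thunk that converges with probability $p$, so that $\gamma(t_p,t_{p'})=|p-p'|$. Put
$$e=\mathbf{val}\,t_{1/2},\qquad e'=\mathbf{val}\,t_0\oplus\mathbf{val}\,t_1,\qquad g=\mathbf{val}\,t_{1/2}\oplus\mathbf{val}\,t_1 .$$
Then $\gamma(e,e')=\frac12$. The term $g$ simulates both $e$ and $e'$, and it is within $\frac14$ of each. Hence $\Phi(e)\le\Phi(g)\le\Phi(e')+s/4$, and symmetrically. ∎

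Part 1 shows that no change of type system gives full abstraction, even up to a constant factor independent of the type. Part 2 shows that monotone primitives, such as parallel disjunction, cannot make $\gamma$ fully abstract either.

Merely restricting P-Fuzz to terminating programs is also insufficient. Take the terms of Example 2, and a context that terminates on them and is $s$-sensitive in the above sense. The same argument gives $\mathbb E[M]\le s$, so the two runs differ with probability at most $s/k$. The type system must take advantage of termination, as that of S-Fuzz does.

## 8 Further Developments

**Natural numbers and infinite sensitivities.** Let S-Fuzz$^\infty$ be the following extension of S-Fuzz. We allow the sensitivity $\infty$ in types and environments, with $0\cdot\infty=\infty\cdot0=0$. We add a type $\mathsf{nat}$ with numerals, distinct numerals being at distance 1. Finally we add constants
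$$\mathsf{succ}:\mathsf{nat}\multimap\mathsf{nat},\qquad\mathsf{iter}_\sigma:\mathsf{nat}\multimap\,!_\infty(\sigma\multimap\sigma)\multimap\sigma\multimap\sigma,$$
where $\mathsf{iter}_\sigma$ takes $n$ and $!f$ to the $n$-fold composite of $f$.

This is a sensitivity-typed version of Gödel's System T with coin tosses, and evaluation is still finite. Ground types are now those without $\multimap$ and $\mathsf{nat}$. The definitions of $d^{\rm app}$ and $d^{\rm ctx}$ are unchanged, and the latter uses contexts of finite sensitivity.

Definable points can no longer be metrically dense, because $\mathsf{nat}\multimap\mathsf{bool}$ denotes a non-separable space. We therefore equip each metric space with a separate notion of convergence, that of a limit space [19]:

- At base types and $\mathsf{nat}$, the convergent sequences are the eventually constant ones.
- In a sum, a convergent sequence eventually stays in one summand and converges there.
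- Bang types leave convergence unchanged.
- Continuous maps converge, $f_n\to f$, when $x_n\to x$ implies $f_n(x_n)\to f(x)$.
- In $\mathcal DX$, we have $\mu_n\to\mu$ when $\langle\varphi_n,\mu_n\rangle\to\langle\varphi,\mu\rangle$ for every convergent sequence $\varphi_n\to\varphi$ of continuous maps $X\to[0,1]$.

The *continuous Kantorovich model* has the same metric clauses as before. It uses $\mathcal D$ in place of $\mathcal P$, and $[\![\sigma\multimap\tau]\!]$ consists of the maps that are both continuous and non-expansive.

**Theorem 4.** In the continuous Kantorovich model of S-Fuzz$^\infty$, every point is the limit of a sequence of definable points, and $d^{\rm ctx}=d^{\rm app}=d^{\rm den}$.

*Proof sketch.* The constructions of Lemma 3 give round trips that converge to $\eta$ in the new sense. Lower semicontinuity of the metric then replaces continuity in the proof of Theorem 2. The full proof is in Appendix A.3. ∎

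**Recursive types.** Return to S-Fuzz and complete metric spaces. For a type $\sigma$ whose only possible free variable is $t$, define a weight. Closed types have weight 0, and otherwise
$$w(t)=1,\quad w(\textstyle\sum_i\sigma_i)=\max_iw(\sigma_i),\quad w(!_s\sigma)=s\cdot w(\sigma),\quad w(\sigma\multimap\tau)=w(\sigma)+w(\tau).$$
We admit the closed type $\mu t.\sigma$ whenever $w(\sigma)<1$. For example, $\mu t.\,\mathbf k\multimap(\mathbf 1+{!_c}t)$ is a type of labelled Markov processes with discount $c<1$. Negative occurrences are allowed too, as in $\mu t.\,\mathbf 1+({!_{1/3}}t\multimap{!_{1/3}}t)$.

We use the following theorem [1, 25]. If a mixed-variance functor $F$ on non-empty complete 1-bounded metric spaces and non-expansive maps contracts distances between morphisms by a fixed factor below 1, then some space $Y$ is isometric to $F(Y,Y)$. By induction on $\sigma$, the functor defined by $\sigma$ multiplies distances between morphisms by at most $w(\sigma)$. We thus obtain an isometry $[\![\mu t.\sigma]\!]\cong[\![\sigma[\mu t.\sigma/t]]\!]$.

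Add constants $\mathsf{fold}$ and $\mathsf{unfold}$ for this isometry, and a constant for at least one point of each recursive type. Any further constants of the model may be added, such as Banach fixed-point combinators. For this extension we read $\Pr(e)$ as $[\![e]\!](\mathsf{tt})$, and we make no operational claim.

**Theorem 5.** With these recursive types, definable points are metrically dense at every closed type, and $d^{\rm ctx}=d^{\rm den}$.

*Proof.* The inequalities of Lemma 3 remain valid. We show that $q(\tau)=0$ by induction on the size of the closed type $\tau$. The new case is $\tau=\mu t.\sigma$.

A constant of type $\tau$ gives a quantiser through $\mathbf 1$, so $q(\tau)\le1$. Composing with $\mathsf{fold}$ and $\mathsf{unfold}$ gives $q(\tau)\le q(\sigma[\tau/t])$. The closed subexpressions of $\sigma$ have $q=0$ by the induction hypothesis. Applying Lemma 3 along $\sigma$ therefore gives
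$$q(\tau)\le q(\sigma[\tau/t])\le w(\sigma)\,q(\tau).$$
Hence $q(\tau)=0$.

Next let $r(\tau)=\sup_x\inf_vd(x,[\![v]\!])$, where $v$ ranges over closed values. Every type has a closed value, so $r\le1$. The quantity $r$ vanishes at base types and, by (4), at all function types. It obeys the same inequalities as $q$ at sums and bang types, and it is unchanged by unfolding. The same induction gives $r=0$, which is density. The proof of $d^{\rm ctx}=d^{\rm den}$ in Theorem 2 now applies unchanged. ∎

## 9 Related Work

Our starting point is Gavazzo's work [14], which supplies the calculus, the applicative distance and the normalised contextual distance. Its main results are compatibility theorems, as are those of Urbat's later fibrational treatment of Howe's method [26]. Metric models of Fuzz are developed in [2, 3]. The Kantorovich model is the one in which Bacci and Møgelberg [4] interpret their calculus and logic. Dahlqvist and Neves [10] prove completeness of a graded quantitative equational system for its class of models, which is a different property from full abstraction.

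For equivalences, applicative bisimilarity is fully abstract for call-by-value probabilistic λ-calculi [5, 7], and probabilistic coherence spaces are fully abstract for probabilistic PCF [12]. For distances, Crubillé and Dal Lago [8, 9] obtain full abstraction through traces and tuples of programs, at the cost of the applicative form. Dal Lago, Hoshino and Pistone [11] identify the observational and logical metrics of a pure linear calculus. Our proof depends on random rounding and does not settle their question for that deterministic calculus. For labelled Markov processes, van Breugel and Worrell [27] characterise the Kantorovich distance by a real-valued logic with exact expectations. Theorem 2 uses sampling programs as tests instead.

The proof borrows several ideas. Definability through finite approximations of the identity goes back to Milner [20]. Normann [21] proves density theorems for continuous functionals by probabilistic selection from finite sets, without Lipschitz constraints, and Theorem 4 follows that pattern. Chen, Kou and Lyu [6] approximate the identity of a domain through valuations on finite posets in their solution of the Jung–Tix problem. Smoothing followed by discretisation, the first step of the Key Lemma, is the method by which Godefroy and Kalton [15] and Pernecká and Smith [22] prove the metric approximation property for Lipschitz-free spaces. Realising Bernstein polynomials by sampling is the basis of Bernoulli factories [17]. Our contribution is to carry out these approximations by programs of sensitivity 1 at every type, and to deduce full abstraction.

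## 10 Conclusion

For terminating probabilistic programs, the Kantorovich model and the applicative distance measure exactly what contexts can observe, provided that finite tables and sampling schemes receive their true sensitivities. To the best of our knowledge, this is the first full abstraction theorem for either of them in a higher-order probabilistic language. Divergence destroys full abstraction of the bisimilarity distance, under any sensitivity analysis.

Several questions remain. We do not know whether a simpler family of primitives can replace tables and samplers. Our construction gives no useful bound on the number of samples needed at higher types. It would also be interesting to identify the other monads and relators in the framework of [14] that admit quantisers.

## A Appendix: Technical Development

### A.1 Proofs of Section 3

*Proof of Proposition 1.* We prove well-definedness and part 1 together, by induction on the typing derivation. Fix $\rho,\rho'$, and write $d_\Gamma$ for $d_\Gamma(\rho,\rho')$. The rules for variables, constants, weakening, injections and $\mathbf{val}$ are immediate. Tables and samplers are covered by Definition 1, and $\oplus_p$ by convexity of $W$.

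*Abstraction.* The hypothesis for $\Gamma,x:_1\sigma$, with $\rho$ fixed, shows that $[\![\lambda x.e]\!]\rho$ is non-expansive. With $x$ fixed, it bounds the supremum distance by $d_\Gamma$.

*Application.* Use $W(f(x),f'(x'))\le d(f,f')+d(x,x')$.

*Sum elimination.* If the two scrutinised values lie in the same summand, the hypotheses give the bound $d_\Delta+s\,d_\Gamma$. Otherwise $d_\Gamma\ge1$, and the bound holds because $s\ge1$ and $W\le1$.

*Bang introduction.* Use $\min(1,s\,d)\le s\,d$.

*Bang elimination.* Let $x,x'$ be the underlying points of the two scrutinised values. Since $s\ge1$, the distance is at most
$$\min\big(1,d_\Delta+sr\,d(x,x')\big)\le d_\Delta+s\min\big(1,r\,d(x,x')\big)\le d_\Delta+s\,d_\Gamma .$$

*Sequencing.* The two continuations are $s$-Lipschitz and uniformly within $d_\Delta$ of each other. Lemma 1 gives the bound $s\,d_\Gamma+d_\Delta$.

For part 2, induction on typing derivations shows that substituting a closed value preserves typing, and that $[\![e[v/x]]\!]=[\![e]\!](x\mapsto[\![v]\!])$. Each evaluation clause therefore holds for denotations as well. The claim follows by induction on the finite evaluation of $e$. ∎

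### A.2 Proofs of Section 5

*Proof of the Key Lemma.* If $B$ has one point, then so does $[A,B]$, and the claim is trivial. Assume otherwise, and assume $\varepsilon<1$. Put $\alpha=\varepsilon/4$.

**Geometry.** Let $E$ be the space of those $u\in\mathbb R^{A\times B}$ with $\sum_bu(a,b)=0$ for every $a$. Give it the norm
$$\|u\|=\max_a\ \sup_\varphi\ \sum_b\varphi(b)\,u(a,b),$$
where $\varphi$ ranges over the non-expansive maps $B\to[0,1]$.

Let $c$ be the kernel that sends every $a$ to the uniform distribution. Put $Q=(\mathcal DB)^A$ and $K=[A,B]$. Then $K\subseteq Q\subseteq c+E$, and both $K$ and $Q$ are compact and convex. By (1), the metric of $K$ is $\|f-g\|$.

The entries of $c$ are positive, and $W(c(a),c(a'))=0<d(a,a')$ for $a\ne a'$. So $K$ contains the closed ball in $c+E$ of some radius $r>0$ around $c$. Hence $K$ is the closure of its interior in $c+E$, and its rational points are dense in it.

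**Step 1: smooth rounding.** Let $Z$ be a random element of $E$ whose density $\psi$ is smooth and supported in the ball of radius $\alpha r$. Choose $L$ such that
$$\int|\psi(z-u)-\psi(z-u')|\,dz\le L\|u-u'\|\qquad(u,u'\in E).$$
Choose $\zeta>0$ with $\zeta\le\alpha$ and $\zeta L\le\alpha$. Let $H$ be a finite $\zeta$-net of $K$ consisting of rational points of $K$. Let $\pi:c+E\to H$ send each point to a nearest point of $H$, with ties broken by a fixed order.

For $f\in c+E$, put $f^\circ=(1-\alpha)f+\alpha c$, and let $R(f)\in\mathcal DH$ be the law of $\pi(f^\circ+Z)$. Since
$$R(f)(h)=\int_{\pi^{-1}(h)}\psi(z-f^\circ)\,dz,$$
the map $R:c+E\to\mathbb R^H$ is smooth.

Let $f\in K$. The point $f^\circ+Z=(1-\alpha)f+\alpha(c+Z/\alpha)$ lies in $K$. It is within $\alpha$ of $f$, because $K$ has diameter at most 1. Therefore
$$\sum_hR(f)(h)\,d(h,f)\le2\alpha.\tag{5}$$

Now let $\varphi:H\to[0,1]$ be non-expansive, and extend it non-expansively to $K$. The function $\theta=\varphi\circ\pi-\varphi$ satisfies $|\theta|\le\zeta$ on $K$. For $f\in K$,
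$$\langle\varphi,R(f)\rangle=\mathbb E\,\varphi(f^\circ+Z)+\int_K\theta(z)\,\psi(z-f^\circ)\,dz .$$
As functions of $f^\circ$, the first summand is 1-Lipschitz and the second is $\zeta L$-Lipschitz. By (1), for all $f,g\in K$,
$$W(R(f),R(g))\le(1+\alpha)\|f^\circ-g^\circ\|=(1-\alpha^2)\|f-g\|.\tag{6}$$

**Step 2: sampling.** For $y\in B^{A\times\{1,\dots,N\}}$, let $\bar y\in Q$ be the family of empirical distributions, $\bar y(a)=\frac1N\sum_j\delta_{y_{a,j}}$. The point $\bar y$ may lie outside $K$, but $R(\bar y)$ is defined. Put $\kappa_N(y)=R(\bar y)$. For $f\in Q$,
$$\hat\kappa_N(f)=\mathbb E\,R(\bar Y),$$
where the $Y_{a,j}$ are independent and $Y_{a,j}$ has law $f(a)$.

The constants in the following estimates depend on $A$, $B$ and $R$, but not on $N$, $f$ or $u$. Each coordinate of $\bar Y$ has variance at most $1/N$, so $\mathbb E\|\bar Y-f\|=O(N^{-1/2})$. Both $R$ and its derivative $R'$ are Lipschitz on $Q$. In particular,
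$$\hat\kappa_N(f)=R(f)+O(N^{-1/2}).\tag{7}$$

Let $\mathbf e_{a,b}$ denote the standard basis vectors of $\mathbb R^{A\times B}$, and put $D_{a,j,b}=\mathbf e_{a,b}-\mathbf e_{a,Y_{a,j}}\in E$. Replacing the sample $Y_{a,j}$ by $b$ moves $\bar Y$ to $\bar Y+D_{a,j,b}/N$, which is again in $Q$. Differentiating the product in Definition 1 in a direction $u\in E$ therefore gives
$$\hat\kappa_N'(f)\,u=\sum_{a,j,b}u(a,b)\;\mathbb E\,R\big(\bar Y+D_{a,j,b}/N\big).$$
By Taylor's theorem,
$$R(\bar Y+D_{a,j,b}/N)=R(\bar Y)+\tfrac1NR'(\bar Y)\,D_{a,j,b}+O(N^{-2}).$$
Since $\sum_bu(a,b)=0$, the terms $R(\bar Y)$ cancel, and $\frac1N\sum_{a,j,b}u(a,b)D_{a,j,b}=u$. The remainders add up to $O(\|u\|/N)$. Hence
$$\hat\kappa_N'(f)\,u=\mathbb E\,R'(\bar Y)\,u+O(\|u\|/N)=R'(f)\,u+O(\|u\|N^{-1/2}).\tag{8}$$

Integrating (8) along segments shows that $\hat\kappa_N-R$ has Lipschitz constant $O(N^{-1/2})$ on $K$. By (1), the distance $W$ on $\mathcal DH$ is induced by a norm on the zero-sum vectors of $\mathbb R^H$, and all such norms are equivalent. By (5)–(8), we can therefore fix $N$ so large that, for all $f,g\in K$,
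$$W(\hat\kappa_N(f),\hat\kappa_N(g))\le(1-\alpha^2/2)\|f-g\|,\qquad\sum_h\hat\kappa_N(f)(h)\,d(h,f)\le3\alpha .$$

**Step 3: rational probabilities.** For this $N$, the polynomial $\hat\kappa$ depends linearly on the finitely many entries of $\kappa$. Its values and derivatives on $Q$ thus depend continuously on those entries, uniformly in $f$. Replace each $\kappa_N(y)$ by a sufficiently close rational distribution $\kappa(y)$. Then $\hat\kappa$ is non-expansive on $K$, and its expected error is at most $4\alpha=\varepsilon$. ∎

### A.3 Proofs of Section 8

*Proof of Theorem 4.* We use the fact that limit spaces form a cartesian closed category with finite sums, whose exponentials carry the convergence described in Section 8 [19].

**Soundness.** The convergence on $\mathcal DX$ is induced by the map $\mu\mapsto\langle-,\mu\rangle$ into the double exponential $[0,1]^{[0,1]^X}$. Under this map, the unit and Kleisli extension become those of the continuation monad. They are therefore continuous in all their arguments, and so are $\odot$ and $\oplus_p$.

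For ground $B$, convergence in $\mathcal DB$ is coordinatewise. Hence $[\![A\multimap B]\!]$ is still $[A,B]$, and samplers are continuous because they are polynomials. Tables, $\mathsf{succ}$ and $\mathsf{iter}$ are continuous, because convergent sequences at ground types and $\mathsf{nat}$ are eventually constant and $\odot$ is continuous.

The estimates of Appendix A.1 remain valid. The only new point is sequencing with $s=\infty$. If $d_\Gamma>0$, the bound is trivial. If $d_\Gamma=0$, the two distributions being sequenced are equal, and convexity of $W$ gives the bound $d_\Delta$. The new constants are non-expansive, since $\mathsf{nat}$ and $!_\infty\sigma$ carry discrete metrics and composites of kernels are kernels. So Proposition 1 holds in this model.

Call a continuous non-expansive map $[\![\sigma]\!]\to[0,1]$ a *test*. The tests are exactly the points of $[\![\sigma\multimap\mathsf{bool}]\!]$.

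**Claim 1.** *At every type, (a) $d(x,y)$ is the supremum of $|\varphi(x)-\varphi(y)|$ over tests $\varphi$, and (b) formula (1) holds on $\mathcal D[\![\sigma]\!]$ with $\varphi$ ranging over tests.*

We first show that (a) implies (b). Let $S$ be the union of the two supports, and let $\psi:S\to[0,1]$ be non-expansive. For $x,y\in S$, choose a test $\varphi_{xy}$ with $|\varphi_{xy}(x)-\varphi_{xy}(y)|\ge d(x,y)-\varepsilon$. Then
$$\varphi(z)=\min\Big(1,\ \min_{x\in S}\big(\psi(x)+\max_{y\in S}|\varphi_{xy}(z)-\varphi_{xy}(x)|\big)\Big)$$
is a test, and $\psi-\varepsilon\le\varphi\le\psi$ on $S$. This proves (b).

We prove (a) by induction on types.

- At base types and $\mathsf{nat}$, use $d(-,y)$.
- At sums, use indicators of summands, and tests on one summand extended by 0.
- At $!_s\sigma$, use $\min(1,r|\varphi(-)-\varphi(y)|)$, where $\varphi$ is a test on $\sigma$ and $r\le s$ is finite.
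- At $\sigma\multimap\tau$, use the tests $f\mapsto\langle\varphi,f(x)\rangle$, together with (b) for $\tau$.

**Claim 2.** *Every type has a sequence of quantisers whose round trips satisfy $p_n\to\eta$. Every point is a limit of definable points.*

We use induction on types. Base types are trivial. At $\mathsf{nat}$ every point is definable. To quantise it, encode $m$ as $\min(m,n)$ in a sum of $n+1$ copies of $\mathbf 1$, by iterating the truncated successor, and decode by case analysis. At sums and bang types, use the terms of Lemma 3, which are also well typed for $s=\infty$. They act summand by summand, respectively as the same underlying maps, so both assertions are preserved.

At $\sigma\multimap\tau$, apply the construction of Lemma 3 to the $n$-th quantisers for $\sigma$ and $\tau$. Below, $\flat$ and $\sharp$ refer to stage $n$. Put $\|h-g\|_*=\max_a\sum_b|h(a)(b)-g(a)(b)|$. By the Key Lemma and equivalence of norms, we can choose the $n$-th sampler so that, on every input $g$, its output $h$ satisfies $\mathbb E\|h-g\|_*\le1/n^2$.

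Let $f_n\to f$. Continuity of $\odot$ gives
$$f_n^{\flat\sharp}=p_n^\tau\odot f_n\odot p_n^\sigma\to f.$$
Call $h$ *good* at stage $n$ if $\|h-f_n^\flat\|_*\le1/n$. By Markov's inequality, the encoding of $f_n$ is good with probability at least $1-1/n$. So good points exist for $n\ge2$.

For good $h$, any $x$, and any $\varphi$ with values in $[0,1]$,
$$|\langle\varphi,h^\sharp(x)\rangle-\langle\varphi,f_n^{\flat\sharp}(x)\rangle|\le1/n .$$
Hence $h_n^\sharp\to f$ for *every* sequence of good points $h_n$. Each $h_n^\sharp$ is definable, so taking $f_n=f$ proves the second assertion.

For the first assertion, let $\Phi_n\to\Phi$ be continuous maps from $[\![\sigma\multimap\tau]\!]$ to $[0,1]$. Among the finitely many good points at stage $n$, choose $h_n$ to maximise $|\Phi_n(h^\sharp)-\Phi(f)|$. Then
$$|\langle\Phi_n,p_n(f_n)\rangle-\Phi(f)|\le|\Phi_n(h_n^\sharp)-\Phi(f)|+1/n\;\longrightarrow\;0 .$$
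So $p_n(f_n)\to\delta_f$, which proves the claim.

**Full abstraction.** Soundness gives $d^{\rm ctx}\le d^{\rm den}$. By Claim 2, every test is a pointwise limit of definable tests. Denotations of closed terms have finite support, so Claim 1(b) and the contexts used in Theorem 2 give $d^{\rm den}\le d^{\rm ctx}$.

Finally, we prove $d^{\rm app}=d^{\rm den}$ by the induction in Theorem 2. Only the step for values of function type changes. Given $x\in[\![\sigma]\!]$, choose closed values $u_n$ with $[\![u_n]\!]\to x$. By Claim 1(b), $W$ is a supremum of continuous functions, so
$$W\big([\![v]\!](x),[\![w]\!](x)\big)\le\liminf_nW\big([\![v]\!]([\![u_n]\!]),[\![w]\!]([\![u_n]\!])\big).$$
The supremum over definable arguments therefore equals the supremum over all arguments. ∎
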